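# A short proof that detonations in Majda's model have positive stability index

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lyng and Zumbrun proved that every exponentially decaying weak or strong detonation of Majda's model has positive stability index, and hence an even number of unstable eigenvalues. We give a shorter, self-contained proof. One Volterra equation produces an Evans function $E$ that tends to $1$ at infinity in the right half-plane. One scalar differential equation, for each type of wave, then gives $E'(0)>0$. We need neither the Gap Lemma nor the Tracking Lemma, no matching of orientations between low and high frequencies, and no phase plane analysis.

## Section 1. Introduction

Majda's model [M] for a one-step reaction in a viscous gas is the system

$$
u_t+f(u)_x=u_{xx}+kq\varphi(u)z,\qquad z_t=-k\varphi(u)z. \tag{1.1}
$$

The scalar $u$ stands for the state of the gas and $z$ for the fraction of unburned reactant. The ignition function $\varphi$ switches the reaction on, $k>0$ is its rate, and $q>0$ is the heat it releases. A detonation is a compressive front running into unburned gas. It is called strong if characteristics enter it from both sides, and weak if they pass through it.

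Strong detonations are known to be stable for small heat release [LYi] and for small viscosity [RV]. The inviscid problem is treated in [JY, JYZ]. For the model with species diffusion, spectral stability implies nonlinear stability [LRTZ], and has been tested numerically for both types of wave [HLZ, HHLZ].

The result that concerns us has no smallness hypothesis. It is stated in terms of the Evans function $D(\lambda)$ [E, AGJ, GZ], an analytic function whose zeros in $\operatorname{Re}\lambda>0$ are the unstable eigenvalues of the wave, and of the *stability index*

$$
\Gamma:=\operatorname{sgn}D'(0)\cdot\lim_{\lambda\to+\infty}\operatorname{sgn}D(\lambda).
$$

Precise definitions are in Section 2.

**Theorem 1.1** (Lyng and Zumbrun [LZ]). *Every nondegenerate weak or strong detonation of (1.1) has an Evans function. For any choice of Evans function $D$, the origin is a simple zero, the index is well defined, and $\Gamma=+1$. The number of zeros of $D$ in $\operatorname{Re}\lambda>0$, counted with multiplicity, is finite and even.*

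The only earlier proof we know is the original one, which follows the method of [GZ, BSZ]. It builds three solutions of the eigenvalue equations using Kato's lemma and the Gap Lemma. The sign of their determinant for large $\lambda$ comes from the Tracking Lemma, or from energy estimates and a homotopy. A projection lemma carries the orientation of the solutions back to $\lambda=0$. There the determinant is differentiated, and the resulting signs are found from the phase portrait.

Our purpose is to show that most of this can be avoided. We follow the one solution that decays at $+\infty$, and let $E(\lambda)$ be the coefficient of its dominant mode at $-\infty$. If that mode is measured with a suitable $x$-dependent exponent, the estimate that constructs $E$ also gives

$$
E(\lambda)=1+O(|\lambda|^{-1/2}).
$$

Thus no separate high-frequency analysis is needed, and the theorem reduces to $E(0)=0<E'(0)$.

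The ingredients are classical. The Evans function as a transmission coefficient, normalized at infinity, was used for solitary waves by Pego and Weinstein [PW]. It is the analogue of the Jost function of scattering theory; see [GLM]. Our change of variables is of Liouville–Green type, and the integral equation is Levinson's [Le]. The variational equations of Section 4 and the Wronskian identity of Section 5 are those of [LZ], and are rederived here. What we add is a choice of variables for which Levinson's argument works for a detonation front on the whole line, uniformly on a half-plane containing $\lambda=0$.

**Discussion and open problems.** The theorem controls parity only, and does not exclude pairs of unstable eigenvalues. Our argument uses the fact that only one solution decays at $+\infty$. It would be interesting to find a comparable argument for the reacting Navier–Stokes equations, whose index is computed in [LyZ].

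**Plan of the paper.** Section 2 fixes hypotheses and definitions, and Section 3 constructs $E$. Sections 4 and 5 treat strong and weak detonations. Section 6 covers a borderline case, in which the unburned gas is exactly at ignition and $\varphi$ is merely $C^1$.

## Section 2. The model and its profiles

We assume

$$
f\in C^2,\quad f'>0,\qquad \varphi\in C^1,\quad \varphi\ge0 .
$$

In [LZ], $f$ is also convex and $\varphi$ is positive exactly on an interval $(u_i,u^i)$. We shall not need either property.

**Profiles.** A *detonation* is a solution $(\bar u,\bar z)(x-st)$ with limits $(u_-,0)$ at $-\infty$ and $(u_+,1)$ at $+\infty$, where

$$
u_->u_+,\qquad \varphi(u_-)>0=\varphi(u_+),\qquad s>f'(u_+)>0 .
$$

Since $\varphi\geq 0$, we also have $\varphi'(u_+)=0$. Define the following functions of $x$, and denote their limits at $\pm\infty$ by subscripts:

$$
\alpha=f'(\bar u)-s,\qquad r=\frac ks\varphi(\bar u),\qquad b=\frac ks\varphi'(\bar u)\bar z,\qquad w=\bar u-u_++q(\bar z-1).
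$$

Then $\alpha_+<0$, $r_->0$ and $r_+=b_\pm=0$. The detonation is *strong* if $\alpha_->0$ and *weak* if $\alpha_-<0$. It is *nondegenerate* if it converges to its limits exponentially. All profiles below are nondegenerate, and either weak or strong.

The profile equations and their derivatives are

$$
\bar u'=f(\bar u)-f(u_+)-sw,\qquad \bar z'=r\bar z, \tag{2.1}
$$

$$
\bar u''=\alpha\bar u'-sq\bar z',\qquad \bar z''=b\bar u'+r\bar z'. \tag{2.2}
$$

In particular, $\bar u'$, $\bar u''$, $\bar z'$ and $\alpha'$ decay exponentially at both ends.

**Lemma 2.1.** *We have $0<\bar z\le1$, $\bar z'\ge0$ and $\bar u>u_+$. For a weak detonation, $\bar u'<0$, and $\bar u'/\bar z$ is bounded near $-\infty$.*

**Proof.** The claims on $\bar z$ follow from $\bar z(x)=\exp(-\int_x^\infty r)$. By (2.1) and $\bar z\le1$, the function $y=\bar u-u_+$ satisfies $y'\ge gy$ for some continuous $g$. It is positive near $-\infty$, hence everywhere. If $\alpha_-<0$, then (2.2) gives

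$$
\bar u'(x)=-sq\int_{-\infty}^x e^{\int_t^x\alpha}\,\bar z'(t)\,dt<0 .
$$

Near $-\infty$ the exponential is at most $1$, so $|\bar u'|\le sq\bar z$ there. ∎

**The eigenvalue equations.** Linearizing (1.1) in the frame of the wave leads to

$$
u''=(\alpha u)'+\lambda u-sq(bu+rz),\qquad z'=bu+rz+\frac\lambda s z. \tag{2.3}
$$

We regard this as a first-order system for $W=(u,u',z)$. Its limiting matrices at $\pm\infty$ are block triangular. Their eigenvalues are $r_\pm+\lambda/s$ and the two roots of $X^2-\alpha_\pm X-\lambda=0$.

We use one textbook result, Perron's theorem [Ha, Chapter X]. Let $A$ be continuous, with $A(x)\to A_\infty$ as $x\to+\infty$. Then for each nonzero solution of $W'=AW$, the quantity $x^{-1}\log|W(x)|$ tends to the real part of an eigenvalue of $A_\infty$. Moreover, the dimension of the space of exponentially decaying solutions is the number of eigenvalues of $A_\infty$ with negative real part.

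For $\operatorname{Re}\lambda>0$, each of our limiting matrices has one eigenvalue with negative real part and two with positive real part. So the solutions decaying at $+\infty$ form a line, those decaying at $-\infty$ form a plane, and $\lambda$ is an eigenvalue exactly when the line lies in the plane. At $\lambda=0$ the eigenvalues at $+\infty$ are $\alpha_+,0,0$, so the solutions decaying exponentially there still form a line.

**Definition.** An *Evans function* is a determinant

$$
D(\lambda)=\det(W_1,W_2,W_3)|_{x=0}
$$

of solutions of (2.3) with the following properties.

1. The $W_j$ are analytic in $\lambda$ near $\{\operatorname{Re}\lambda\ge0\}$ and real for real $\lambda$.
2. For $\operatorname{Re}\lambda\ge0$, $W_1\neq0$ and $W_2,W_3$ are linearly independent.
3. For $\operatorname{Re}\lambda>0$, $W_1$ decays at $+\infty$ and $W_2,W_3$ decay at $-\infty$.

This includes the function constructed in [LZ, Section 5]. Its zeros in $\operatorname{Re}\lambda>0$ are the eigenvalues there.

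Until Section 6 we assume that

$$
b \text{ decays exponentially as } x\to+\infty. \tag{H}
$$

This is automatic in the generic case, where $\varphi$ vanishes near $u_+$, and whenever $\varphi'$ is Hölder continuous.

## Section 3. Construction of a normalized Evans function

Let $\Omega=\{\operatorname{Re}\lambda>-\eta\}$, where $\eta>0$ is small. The letters $c,C$ denote positive constants independent of $x\in\mathbb R$ and $\lambda\in\Omega$.

**A change of variables.** Set

$$
\beta=\frac{\alpha^2}4+e^{-x^2},\qquad \kappa=\sqrt{\lambda+\beta},\qquad \mu=\frac\alpha2-\kappa,\qquad \nu=\frac\alpha2+\kappa,\qquad \gamma=r+\frac\lambda s-\mu-\eta .
$$

The term $e^{-x^2}$ keeps $\beta$ away from zero where $\alpha$ vanishes. Both $\beta$ and $r-\alpha/2+\sqrt\beta$ are positive and have positive limits at $\pm\infty$, so both have positive infima. Recall that the principal square root satisfies $(\operatorname{Re}\sqrt\xi)^2=(|\xi|+\operatorname{Re}\xi)/2\ge\operatorname{Re}\xi$. Hence, for $\eta$ small,

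$$
\operatorname{Re}(\nu-\mu)\ge c(1+|\lambda|)^{1/2},\qquad \operatorname{Re}\gamma\ge c,\qquad \operatorname{Re}\mu+\eta\le\frac\alpha2-c. \tag{3.1}
$$

Put $\Phi=\exp\int_0^x\mu$, and define $v=(v_1,v_2,v_3)$ by

$$
u=\Phi\,(v_1+v_2),\qquad u'=\Phi\,(\mu v_1+\nu v_2),\qquad z=\Phi\, e^{\eta x}v_3. \tag{3.2}
$$

Substitution turns (2.3) into

$$
v_1'=-N,\qquad v_2'=(\nu-\mu)v_2+N,\qquad v_3'=\gamma v_3+be^{-\eta x}(v_1+v_2), \tag{3.3}
$$

where

$$
N=\frac{\rho(\mu)v_1+\rho(\nu)v_2-sq\,re^{\eta x}v_3}{\nu-\mu},\qquad \rho(m):=\lambda+\alpha m-m^2-m'+\alpha'-sqb .
$$

For $m=\mu$ and $m=\nu$ we have $\lambda+\alpha m-m^2=-e^{-x^2}$ and $m'=\alpha'/2\mp\beta'/(2\kappa)$. So $\rho(\mu)$ and $\rho(\nu)$ decay exponentially at both ends, uniformly in $\lambda$. For $\eta$ small, so do $re^{\eta x}$ and $be^{-\eta x}$, because $r$ and $b$ are bounded, $r$ decays exponentially at $+\infty$, and $b$ does so at $-\infty$.

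Thus (3.3) reads $v'=(\Lambda+R)v$, with $\Lambda=\operatorname{diag}(0,\nu-\mu,\gamma)$ and

$$
|R|\le h(x):=Ce^{-c|x|},\qquad |N|\le(1+|\lambda|)^{-1/2}\,h(x)\,|v|. \tag{3.4}
$$

**Lemma 3.1.** (i) *Every solution of (3.3) has a limit $(\ell(v),0,0)$ at $-\infty$. If $v$ is analytic in $\lambda$, then so is $\ell(v)$.*

(ii) *For $-\infty<a\le+\infty$ there is a solution $v^a$ with $v^a(a)=e_1=(1,0,0)$. It is analytic on $\Omega$, real for real $\lambda$, and satisfies*

$$
\sup_{x\le a}|v^a|\le C,\qquad |\ell(v^a)-1|\le C(1+|\lambda|)^{-1/2}\int_{-\infty}^a h. \tag{3.5}
$$

**Proof.** For $x\le y$ let $T(x,y)=\exp(-\int_x^y\Lambda)$. By (3.1), $|T|\le1$, and $T(x,y)\to\operatorname{diag}(1,0,0)$ as $x\to-\infty$. On $x\le a$, the initial value problem for (3.3) is equivalent to

$$
v(x)=T(x,a)v(a)-\int_x^aT(x,y)R(y)v(y)\,dy .
$$

Since $Te_1=e_1$, this equation also makes sense for $a=+\infty$ and $v(a)=e_1$.

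The $n$th term of its Neumann series is bounded by $|v(a)|(\int_x^ah)^n/n!$. The series therefore converges uniformly to a solution bounded by $C|v(a)|$, which inherits analyticity and reality from the data. Dominated convergence gives the limit at $-\infty$, with

$$
\ell(v)=v_1(a)+\int_{-\infty}^aN\,dx .
$$

Now (3.5) follows from (3.4). Finally, $\ell(v)$ is a locally bounded limit of analytic functions, hence analytic. ∎

Let $W^a$ be the solution of (2.3) corresponding to $v^a$. Write $W^+=(u^+,u^{+\prime},z^+)$ in the case $a=+\infty$, and regard $\ell$ as a linear functional of $W$. We define

$$
E(\lambda):=\ell(W^+).
$$

Then $E$ is analytic on $\Omega$ and real for real $\lambda$, and

$$
|E(\lambda)-1|\le C(1+|\lambda|)^{-1/2}. \tag{3.6}
$$

**Behavior at the two ends.** By (3.2), (3.5) and the last inequality of (3.1),

$$
W^+=o(e^{\alpha_+x/2})\qquad(x\to+\infty). \tag{3.7}
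$$

As $x\to-\infty$, $\mu$ converges exponentially to $\mu_-(\lambda)=\alpha_-/2-\sqrt{\lambda+\alpha_-^2/4}$. So $\Phi e^{-\mu_-x}$ has a nonzero analytic limit $p(\lambda)$, with $p(0)>0$, and every solution satisfies

$$
e^{-\mu_-x}W\to p(\lambda)\,\ell(W)\,(1,\mu_-,0)\qquad(x\to-\infty). \tag{3.8}
$$

For $W=W^+$ all bounds are locally uniform in $\lambda$. By Cauchy's formula, (3.7) and (3.8) may therefore be differentiated in $\lambda$.

**Proposition 3.2.** *Evans functions exist. On $\operatorname{Re}\lambda\ge0$, each has the form $D=ME$, where $M$ is analytic, nowhere zero, and real for real $\lambda$.*

**Proof.** By (3.5), we can fix a finite $a$ so negative that $\ell(W^a)\ne0$ throughout $\Omega$. Then $\ker\ell$ is a plane. For $\operatorname{Re}\lambda>0$ we have $\operatorname{Re}\mu_-<0$. So by (3.8) this plane contains, and hence equals, the plane of solutions decaying at $-\infty$.

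For $j=2,3$ let $Y_j$ be the solution with $v(a)=e_j$. The solutions $W^+$ and $Y_j-\ell(Y_j)W^a/\ell(W^a)$, $j=2,3$, define an Evans function.

Now let $W_1,W_2,W_3$ define any Evans function. Then $W_1=M_1W^+$ with $M_1\neq0$, and $W_2,W_3$ span $\ker\ell$. This holds for $\operatorname{Re}\lambda>0$, and by continuity for $\operatorname{Re}\lambda\ge0$. The factor $M_1$ is analytic, being locally a quotient of components. Since $W^+-EW^a/\ell(W^a)$ lies in $\ker\ell$,

$$
D=E\cdot\frac{M_1\det(W^a,W_2,W_3)|_{x=0}}{\ell(W^a)} .
$$

The last determinant is nonzero because $W^a\notin\ker\ell$. ∎

**Corollary 3.3.** *If $E(0)=0$ and $E'(0)>0$, then the conclusions of Theorem 1.1 hold.*

**Proof.** The factor $M$ has one sign on $[0,\infty)$, and $E\to1$ at infinity. Thus $\Gamma=\operatorname{sgn}E'(0)=+1$. By (3.6), $E$ has finitely many zeros in $\operatorname{Re}\lambda\ge0$, and the nonreal ones occur in conjugate pairs. The positive zeros are even in number, since $E>0$ for both small and large $\lambda>0$. ∎

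## Section 4. The index for strong detonations

**Analysis at the origin.** The following lemma applies to both types of wave. Note that $\mu_-(0)=\min(\alpha_-,0)$.

**Lemma 4.1.** *We have $E(0)=0$. Moreover, there is a real solution $(U,Z)$ of*

$$
U'=\alpha U-sqZ-w,\qquad Z'=bU+rZ-\bar z'/s, \tag{4.1}
$$

*and a constant $c_1>0$, such that*

$$
U,\ Z,\ \bar u',\ \bar z'=o(e^{\alpha_+x/2})\qquad(x\to+\infty), \tag{4.2}
$$

$$
e^{-\mu_-(0)x}(U,Z)\to(c_1E'(0),0)\qquad(x\to-\infty). \tag{4.3}
$$

**Proof.** By (2.2), the pair $(\bar u',\bar z')$ solves (2.3) at $\lambda=0$. The solutions decaying exponentially at $+\infty$ form a line, so

$$
(u^+,z^+)|_{\lambda=0}=-c_0(\bar u',\bar z')
$$

for some real $c_0$. As $v^{+\infty}\to e_1$, we have $u^+>0$ for large $x$, and there $c_0(\bar u-u_+)=\int_x^\infty u^+>0$. Hence $c_0>0$ by Lemma 2.1. Since $\mu_-(0)\le0$ and the derivatives of the profile vanish at $-\infty$, (3.8) gives $E(0)=0$.

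Set $(U,Z)=c_0^{-1}\partial_\lambda(u^+,z^+)|_{\lambda=0}$. Then (4.2) follows from (3.7). Differentiating (3.8) in $\lambda$ gives (4.3), with $c_1=p(0)/c_0$. Indeed, the extra term coming from $e^{-\mu_-x}$ is $O(|x||W^+|)$, which tends to zero when $\lambda=0$.

Finally, the two equations (2.3) combine to

$$
(u'-\alpha u+sqz)'=\lambda(u+qz).
$$

Differentiating in $\lambda$ at $0$ gives $(U'-\alpha U+sqZ)'=-w'$, and integration from $+\infty$ yields the first equation of (4.1). The second is the $\lambda$-derivative of the second equation of (2.3). ∎

**Proposition 4.2.** *For a strong detonation, $E'(0)>0$.*

**Proof.** Here $\mu_-(0)=0$, so $(U,Z)\to(c_1E'(0),0)$ at $-\infty$. By (4.1), $U'$ also has a limit there, which must be zero. Letting $x\to-\infty$ in (4.1) and (2.1), we obtain

$$
c_1\alpha_-E'(0)=u_--u_+-q=\frac{f(u_-)-f(u_+)}s>0. \tag{4.4}
$$

Since $\alpha_->0$, the claim follows. ∎

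**Corollary 4.3.** *Under (H), Theorem 1.1 holds for strong detonations.*

## Section 5. The index for weak detonations

Now $\mu_-(0)=\alpha_-<0$, and we integrate a Wronskian instead.

**Proposition 5.1.** *For a weak detonation, $E'(0)>0$.*

**Proof.** Let $I=\bar z'U-\bar u'Z$. By (2.2) and (4.1),

$$
I'=(\alpha+r)I-\bar z'\,(w-\bar u'/s).
$$

Set

$$
J=e^{-\int_0^x\alpha}\,\frac I{\bar z}=e^{-\int_0^x\alpha}\Big(rU-\frac{\bar u'}{\bar z}Z\Big).
$$

Using both equations of (2.1), we find

$$
J'=-\frac rs\,e^{-\int_0^x\alpha}\big(f(\bar u)-f(u_+)-2\bar u'\big).
$$

By (4.2), $I=o(e^{\alpha_+x})$ at $+\infty$, so $J(+\infty)=0$. At $-\infty$ the quotient $\bar u'/\bar z$ is bounded by Lemma 2.1, and $e^{\alpha_-x-\int_0^x\alpha}$ has a finite positive limit. So (4.3) gives $J(-\infty)=c_2E'(0)$ with $c_2>0$. Therefore

$$
c_2E'(0)=\frac1s\int_{-\infty}^\infty r\,e^{-\int_0^x\alpha}\big(f(\bar u)-f(u_+)-2\bar u'\big)\,dx. \tag{5.1}
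$$

The last factor is positive, since $\bar u>u_+$ and $\bar u'<0$ by Lemma 2.1. Also $r\ge0$, with $r>0$ near $-\infty$. Hence $E'(0)>0$. ∎

**Corollary 5.2.** *Under (H), Theorem 1.1 holds for weak detonations.*

**Remark 5.3.** Since $D'(0)=M(0)E'(0)$, formulas (4.4) and (5.1) recover, up to normalization, the two expressions for $D'(0)$ in [LZ]. These are the jump $[u]+q$ for strong detonations, and a Melnikov integral for weak ones.

## Section 6. Extension to the borderline case

It remains to remove (H). In the setting of [LZ], (H) can fail only if $u_+$ is exactly an ignition threshold and $\varphi'$ is not Hölder continuous there. Even then, $b\to0$ at $+\infty$.

We used (H) only for the term $-sqb$ in $\rho(\mu)$ and $\rho(\nu)$. The derivation of (3.3) is valid for any $C^1$ functions $\mu\ne\nu$, so we can absorb the tail of this term into the exponents.

Let $\chi:\mathbb R\to[0,1]$ be continuous, equal to $0$ for $x\le L$ and to $1$ for $x\ge L+1$. Put $g=sq\chi b$, so that $\|g\|_\infty\to0$ as $L\to\infty$. Consider

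$$
\delta_1(x)=\int_x^\infty e^{-2\int_x^y\kappa}(\delta_1^2+g)\,dy,\qquad
\delta_2(x)=-\int_{-\infty}^x e^{-2\int_y^x\kappa}(\delta_2^2+g)\,dy .
$$

Since $\operatorname{Re}\kappa\ge c$, for large $L$ both right-hand sides are contractions on a ball of radius $C\|g\|_\infty$ in the bounded continuous functions, uniformly for $\lambda\in\Omega$. The fixed points are analytic in $\lambda$ and real for real $\lambda$. They satisfy

$$
\delta_1'=2\kappa\delta_1-\delta_1^2-g,\qquad \delta_2'=-2\kappa\delta_2-\delta_2^2-g .
$$

Consequently,

$$
\rho(\mu+\delta_1)=\rho(\mu)+g,\qquad \rho(\nu+\delta_2)=\rho(\nu)+g .
$$

Replace $\mu,\nu$ by $\mu+\delta_1,\nu+\delta_2$ in the definitions of $\gamma$, $\Phi$ and $v$. The term $-sqb$ becomes $-sq(1-\chi)b$, which vanishes near $+\infty$. For large $L$ the corrections are uniformly small, so (3.1) persists with a smaller $c$, and (3.4) follows.

Finally, for $x\le L$ we have $\delta_1'=(2\kappa-\delta_1)\delta_1$ with $\operatorname{Re}(2\kappa-\delta_1)\ge c$. So $\delta_1$ decays exponentially at $-\infty$, uniformly in $\lambda$, and (3.8) persists as well. The rest of Sections 3–5 applies unchanged. This completes the proof of Theorem 1.1. ∎
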